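\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Ham{{\mathbf H}}
\def\cO{{\mathcal O}}
\def\M{\mathrm{M}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Invariant lattices and products of elliptic curves]
{Invariant lattices, invariant forms, and\\ products of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group that acts irreducibly on a complex linear space $V$ and preserves a lattice $\Lambda$ of full rank. Popov and Zarhin determined the structure of the torus $V/\Lambda$ in terms of the character and the Schur index of $V$. We give a short proof of their theorem by linear algebra and the basic theory of semisimple algebras. Schur's lemma, applied to real bilinear forms, settles the questions of algebraicity. The splitting into elliptic curves with complex multiplication is obtained by minimizing one positive integer. We also recover their criterion for the existence of an invariant lattice.
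\end{abstract}

\maketitle

\section{\bf Introduction}

The subject of this paper is the following result of Popov and Zarhin \cite{PZ}, which grew out of the classification of lattices invariant under reflection groups \cite{Po}. Let $G$ be a finite irreducible group of linear transformations of an $n$-dimensional complex space $V$, and suppose that $G$ preserves a lattice $\Lambda$ of rank $2n$. Then the Schur index of $V$ is $1$ or $2$. If it is $1$, then $V/\Lambda$ is isogenous to a power of an elliptic curve; if moreover the character is not rational, then $V/\Lambda$ is isomorphic to a product of elliptic curves with complex multiplication. If the index is $2$, then $V/\Lambda$ is isogenous to a power of a two-dimensional torus with quaternionic multiplication. In this case $V/\Lambda$ is always algebraic for orthogonal $V$, while for symplectic $V$ it is algebraic only when it is a product of elliptic curves with complex multiplication.

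The proof in \cite{PZ} draws on several outside results. The Brauer--Speiser theorem bounds the index. The orthogonal case uses the algebraicity of two-dimensional tori with indefinite quaternionic multiplication, and the symplectic case uses the classification of endomorphism algebras of abelian surfaces. Katsura's theorem \cite{Kat} turns isogenies into isomorphisms. The construction of invariant lattices requires, in addition, Hodge algebras and the Borevich--Faddeev theorem \cite{BF}.

Our aim is a proof that needs none of these results. Theorems~\ref{one} and \ref{two} below are Theorems~3.1 and 4.1 of \cite{PZ}, item by item, and Theorem~\ref{exist} combines Theorems~2.12 and 4.6 of that paper. One phrase needs care. In \cite[Theorem~3.1(iv$_5$)]{PZ} the elliptic factors are said to have complex multiplication by the maximal order. This holds up to isogeny, which is what the proof there gives, but it is false if read literally (Example~\ref{order}). We prove the assertion up to isogeny of the factors and determine exactly when the literal version holds.

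Two arguments do most of the work. The first concerns an invariant positive definite Hermitian form $h$. Unless $V$ is symplectic, $\im h$ is the only invariant real skew-symmetric form up to a factor. So it can be scaled to be integral on $\Lambda$, and $V/\Lambda$ is algebraic. Unless $V$ is orthogonal, $\re h$ can be scaled to be integral, for the same reason. When both forms can be so scaled, comparing them yields a nonreal scalar that preserves $\Lambda$ (Corollary~\ref{pol}). The second argument splits any lattice of rank $2n$ stable under a nonreal scalar $\theta$: the least positive off-diagonal entry of $\theta$, over all bases of the lattice, singles out an elliptic curve together with a complement (Lemma~\ref{split}).

The statement of Lemma~\ref{split} is classical. It follows from \cite{BF}, and in geometric form it is due to Shioda and Mitani \cite{SM} for surfaces and to Katsura \cite{Kat} and Lange \cite{La} in general; for later treatments see \cite{Sc}, \cite{Kan}, \cite{JKP}. We do not know a reference for the proof given here, which uses neither localization nor ideal theory. It is modelled on the usual proof of the elementary divisor theorem; a related normal form for integer matrices under similarity is due to Laffey and Reams \cite{LR}. Uniqueness of invariant forms is a familiar tool in the study of Euclidean lattices, see \cite{Gr}. Corollary~\ref{pol}(i) is an elementary instance of Kodaira's argument that the absence of holomorphic $2$-forms forces projectivity; for group actions on tori, compare \cite{CD} and \cite[Lemma~5]{Sw}. Lemmas~\ref{count} and \ref{units}, the construction in Theorem~\ref{exist}, and the countability argument in Example~\ref{nonalg} are condensed forms of arguments in \cite{PZ}. The dichotomy $\rk\Lambda\in\{n,2n\}$ goes back to \cite{Po}.

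\vskip 2mm

{\it Notation and terminology.}

Throughout, $n=\dim_\C V\geqslant1$ and $G\subset\GL(V)$ is finite and irreducible. ``Invariant'' means $G$-invariant unless stated otherwise.

$K\subset\C$ is the field generated by the values of the character of $V$.

$\Q S$ is the $\Q$-linear span of a subset $S$ of $V$ or of $\End_\C(V)$. In particular, $\Q G\subset\End_\C(V)$.

$G$ is {\it defined over} a field $F\subset\C$ if $G\subset\GL_n(F)$ in some basis of $V$.

$V$ is {\it orthogonal} ({\it symplectic}) if $G$ preserves a nondegenerate symmetric (skew-symmetric) $\C$-bilinear form on it.

A quaternion $\Q$-algebra $H$ is {\it definite} if $H_\R:=H\otimes_\Q\R$ is Hamilton's division algebra $\Ham$, and {\it indefinite} if $H_\R\simeq\M_2(\R)$.

A {\it lattice} is a discrete subgroup, that is, the $\Z$-span of some $\R$-linearly independent vectors.

A {\it polarization} of a torus $V/\Lambda$ is a positive definite Hermitian form on $V$ whose imaginary part is integral on $\Lambda$. Hermitian forms are linear in the first argument. A torus is an {\it abelian variety} if it has a polarization. By scaling, adding, and restricting forms, this property is preserved under isogenies, products, and passage to a factor.

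\section{\bf General facts}

The algebra $\Q G$ is semisimple by Maschke's theorem. Its center $Z$ consists of scalars by Schur's lemma, so it is a field. By Wedderburn's theorem, $\Q G\simeq\M_r(H)$ for a central division $Z$-algebra $H$, of dimension $m^2$ say. Now $V$ is a simple module over $\Q G\otimes_Z\C\simeq\M_{rm}(\C)$. Hence $n=rm$, and the trace on $V$ is the reduced trace, which maps $\Q G$ onto $Z$. Thus $Z=K$ and
\begin{equation}\label{W}
\Q G\simeq\M_r(H),\qquad \dim_KH=m^2,\qquad n=rm.
\end{equation}
The integer $m$ is the {\it Schur index} of $V$ over $\Q$, see \cite[\S12.2]{Se}. We keep this notation to the end of the paper.

\begin{lem}\label{count}
Let $\Lambda$ be a nonzero invariant lattice. Then $\rk\Lambda$ equals $n$ or $2n$ and is divisible by $nm[K:\Q]$. The field $K$ is $\Q$ or imaginary quadratic.
\end{lem}

\begin{proof}
The $\Q G$-module $\Q\Lambda$ is a direct sum of copies of the column space $H^r$, and $\dim_\Q H^r=nm[K:\Q]$ by \eqref{W}. A basis of $\Lambda$ is independent over $\R$, so $\dim_\Q\Q\Lambda=\rk\Lambda\leqslant2n$. This gives the first claim and $[K:\Q]\leqslant2$. By the same independence, a real scalar that preserves $\Q\Lambda$ is rational. Hence $K\cap\R=\Q$.
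\end{proof}

\begin{lem}\label{units}
Let $\Lambda$ be an invariant lattice of rank $2n$, let $\cO$ be an order in $H$, and let $\tau\colon\M_r(H)\to\Q G$ be an isomorphism of $K$-algebras. Then there are a $\tau(\M_r(\cO))$-stable lattice $\Lambda'$ containing $\Lambda$ with finite index, an $m$-dimensional complex subspace $U\subset V$, and a $\C$-linear isomorphism $\nu\colon U^r\to V$ such that
\begin{enumerate}
\item[\rm(i)] $\Gamma:=\Lambda'\cap U$ has rank $2m$ and $\nu(\Gamma^r)=\Lambda'$, so that $V/\Lambda$ is isogenous to $(U/\Gamma)^r$;
\item[\rm(ii)] $a\mapsto\tau(aI_r)|_U$ embeds $\cO$ in $\End(U/\Gamma)$, where $I_r$ is the identity matrix.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda'$ be the $\tau(\M_r(\cO))$-module generated by $\Lambda$. It is a finitely generated group between $\Lambda$ and $\Q\Lambda$, hence a lattice containing $\Lambda$ with finite index. Let $e_{jk}$ be the images of the matrix units under $\tau$, and put $U:=e_{11}V$. The maps
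$$
\nu(u_1,\ldots,u_r):=e_{11}u_1+\cdots+e_{r1}u_r
\quad\text{and}\quad
v\mapsto(e_{11}v,\ldots,e_{1r}v)
$$
are mutually inverse, and every $e_{jk}$ preserves $\Lambda'$. This gives $\dim U=n/r=m$ and (i). For $a\in\cO$, the operator $\tau(aI_r)$ preserves $\Lambda'$, commutes with $e_{11}$, and is invertible unless $a=0$. This gives (ii).
\end{proof}

The group $G$ plays no role in the next lemma.

\begin{lem}\label{split}
Let $\Lambda\subset V$ be a lattice of rank $2n$ with $\theta\Lambda\subset\Q\Lambda$ for some $\theta\in\C\setminus\R$. Then $F:=\Q(\theta)$ is imaginary quadratic and $V/\Lambda$ is isomorphic to a product of elliptic curves. Each of them has complex multiplication by an order in $F$ and is isogenous to $\C/\cO_F$, where $\cO_F$ is the maximal order.
\end{lem}

\begin{proof}
After multiplying $\theta$ by a positive integer, we have $\theta\Lambda\subset\Lambda$. For nonzero $v\in\Lambda$, the group $\{z\in\C\mid zv\in\Lambda\}$ is discrete, is $\theta$-stable, and contains $\Z[\theta]$. So it has rank $2$, the field $F$ is imaginary quadratic, and $\C v/(\Lambda\cap\C v)$ is an elliptic curve of the required kind. By induction on $n$, it suffices to find such a $v$ and a complex subspace $P$ not containing $v$ with
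\begin{equation}\label{goal}
\Lambda=(\Lambda\cap\C v)\oplus(\Lambda\cap P).
\end{equation}

Consider the pairs $(v,f)$, where $v\in\Lambda$ and $f\colon V\to\R$ is $\R$-linear, such that
$$
f(\Lambda)\subset\Z,\qquad f(v)=0,\qquad f(\theta v)>0.
$$
They exist, since $v$ and $\theta v$ are independent over $\R$ for $v\neq0$. {\it Choose a pair for which the integer $d:=f(\theta v)$ is least.} Put $\Lambda_0:=\Lambda\cap\ker f$ and
$$
P:=\{x\in V\mid f(x)=f(\theta x)=0\}=\{x\in V\mid f(\C x)=0\}.
$$
This is a complex subspace, and $v\notin P$.

First vary $v$. By minimality, $d$ is the least positive element of the group $f(\theta\Lambda_0)\subset\Z$, so it generates this group. Therefore
\begin{equation}\label{first}
\Lambda_0=\Z v\oplus(\Lambda\cap P).
\end{equation}

Now vary $f$. The vector $v$ is primitive in $\Lambda$ by minimality, and $\Lambda/(\Lambda\cap\C v)$ is torsion free. Hence $\Lambda$ has a basis $v,w,\ldots$ with $\Lambda\cap\C v=\Z v\oplus\Z w$. Write $\theta v=av+bw$, choosing the sign of $w$ so that $b>0$. If $f'$ is the $w$-coordinate in this basis, then $(v,f')$ is one of our pairs and $f'(\theta v)=b$. So
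$$
b\geqslant d=bf(w)>0,
$$
which forces $f(w)=1$. Thus $\Lambda=\Z w\oplus\Lambda_0$, and \eqref{goal} follows from \eqref{first}.
\end{proof}

By a {\it real form} we mean an $\R$-bilinear map $V\times V\to\R$.

\begin{lem}\label{forms}
Let $h$ be any invariant positive definite Hermitian form on $V$.
\begin{enumerate}
\item[\rm(i)] If $V$ is not orthogonal, then every invariant symmetric real form is a multiple of $\re h$.
\item[\rm(ii)] If $V$ is not symplectic, then every invariant skew-symmetric real form is a multiple of $\im h$.
\item[\rm(iii)] $V$ is orthogonal if and only if it has an invariant real subspace other than $0$ and $V$.
\end{enumerate}
\end{lem}

\begin{proof}
In complex coordinates, the real and imaginary parts of the products $x_j\bar y_k$ and $x_jy_k$ are a basis of the space of real forms. So each real form is uniquely written as $B=\re(\alpha+\beta)$ with $\alpha$ sesquilinear and $\beta$ bilinear over $\C$. If $B$ is invariant, then so are $\alpha$ and $\beta$. By Schur's lemma, $\alpha=ch$ with $c\in\C$, and $\beta$ is zero or nondegenerate. If also $B(y,x)=\varepsilon B(x,y)$ with $\varepsilon=\pm1$, then uniqueness gives $\bar c=\varepsilon c$ and $\beta(y,x)=\varepsilon\beta(x,y)$. This proves (i) and (ii).

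If $V$ has a subspace as in (iii), let $p$ be the $\re h$-orthogonal projection onto it. The invariant symmetric form $\re h(px,py)$ is nonzero and degenerate, so $V$ is orthogonal by (i). Conversely, let $\beta\neq0$ be an invariant symmetric $\C$-bilinear form. Then $\re\beta$ is indefinite, since $\beta(ix,ix)=-\beta(x,x)$. So its eigenspaces relative to $\re h$ are proper invariant real subspaces.
\end{proof}

\begin{cor}\label{pol}
Let $\Lambda$ be an invariant lattice of rank $2n$.
\begin{enumerate}
\item[\rm(i)] If $V$ is not symplectic, then $V/\Lambda$ is an abelian variety.
\item[\rm(ii)] If $V$ is not orthogonal and $V/\Lambda$ is an abelian variety, then $it\Lambda\subset\Q\Lambda$ for some real $t>0$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) In a basis of $\Lambda$, the invariant skew-symmetric real forms are the solutions of a homogeneous linear system with integer coefficients. By Lemma~\ref{forms}(ii), the solution space is the line $\R\im h$. This line therefore contains a nonzero integral form, so a positive multiple of $h$ is a polarization.

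(ii) Take for $h$ the sum of the $G$-translates of a polarization. Let $B$ be the sum of the $G$-translates of the real scalar product for which a chosen basis of $\Lambda$ is orthonormal. Both $\im h$ and $B$ are integral on $\Lambda$, and $\re h=tB$ with $t>0$ by Lemma~\ref{forms}(i). Hence
$$
B(itx,y)=\re h(ix,y)=-\im h(x,y)\in\Z\qquad\text{for all }x,y\in\Lambda.
$$
The Gram matrix of $B$ on $\Lambda$ is integral and nonsingular, so $itx\in\Q\Lambda$.
\end{proof}

We conclude this section with the existence theorem. It is not needed for the proofs of Theorems~\ref{one} and \ref{two}.

\begin{thm}\label{exist}
{\rm(A)} Each of the following conditions implies the others:
\begin{enumerate}
\item[\rm(a)] $V$ contains a nonzero invariant lattice;
\item[\rm(b)] $m=1$ and $K$ is $\Q$ or imaginary quadratic, or else $m=2$ and $K=\Q$;
\item[\rm(c)] $G$ is defined over an imaginary quadratic field;
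\item[\rm(d)] $V$ contains an invariant lattice $\Delta$ of rank $2n$ for which $V/\Delta$ is a product of pairwise isogenous elliptic curves with complex multiplication.
\end{enumerate}

{\rm(B)} The existence of an invariant lattice $\Lambda$ of rank $n$ is equivalent to $m=1$ and $K=\Q$, and also to $G$ being defined over $\Q$. In that case $\Lambda+c\Lambda$ is an invariant lattice of rank $2n$ for all $c\in\C\setminus\R$.
\end{thm}

\begin{proof}
(A) Lemma~\ref{count} gives (a)$\Rightarrow$(b), and (d)$\Rightarrow$(a) is trivial.

Assume (b). If $m=1$, put $F:=H=K$. If $m=2$, then $H$ is a quaternion algebra, with anticommuting generators $x,y$ whose squares are nonzero rational numbers. One of $x^2$, $y^2$, $(xy)^2=-x^2y^2$ is negative, so $H$ contains an imaginary quadratic field $F$, which we embed in $\C$. In both cases $H^r$ is a right $F$-space of dimension $rm=n$. Then $H^r\otimes_F\C$ is an $n$-dimensional module over $\Q G\otimes_K\C\simeq\M_n(\C)$, so it is isomorphic to $V$. Thus $G$ is defined over $F$. If $F=\Q$, it is also defined over $\Q(i)$. This proves (c).

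Assume (c), say $G\subset\GL_n(F)$. The invariant group $\Delta:=\sum_{g\in G}g(\cO_F^n)$ lies between $\cO_F^n$ and $N^{-1}\cO_F^n$ for some integer $N>0$. So it is a lattice of rank $2n$ with $\Q\Delta=F^n$, and Lemma~\ref{split} gives (d).

(B) Rank $n$ forces $m=1$ and $K=\Q$ by Lemma~\ref{count}. These equalities give $G\subset\GL_n(\Q)$ in some basis, as just shown, and then $\sum_g g(\Z^n)$ is an invariant lattice of rank $n$. Finally, by irreducibility a basis of $\Lambda$ is a $\C$-basis of $V$, and in this basis $\Lambda+c\Lambda=(\Z+c\Z)^n$.
\end{proof}

\section{\bf The case of Schur index one}

\begin{thm}\label{one}
Let $m=1$, and let $\Lambda$ be a nonzero invariant lattice.
\begin{enumerate}
\item[\rm(i)] The center $K$ of $\Q G$ is $\Q$ or an imaginary quadratic field.
\item[\rm(ii)] The rank of $\Lambda$ is $n$ or $2n$.
\item[\rm(iii)] If the rank is $n$, then $G$ is defined over $\Q$ and $K=\Q$.
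\item[\rm(iv)] Let the rank be $2n$, let $\cO$ be the maximal order of $K$, and let $\tau\colon\M_n(K)\to\Q G$ be any isomorphism of $K$-algebras. Then, for a suitable lattice $\Lambda'\subset V$:
\begin{enumerate}
\item[\rm(iv$_1$)] $\Lambda'$ contains $\Lambda$;
\item[\rm(iv$_2$)] $\tau(\M_n(\cO))$ preserves $\Lambda'$;
\item[\rm(iv$_3$)] $\Lambda'=\nu(\Gamma^n)$ for a $\C$-linear isomorphism $\nu\colon\C^n\to V$ and a lattice $\Gamma\subset\C$ of rank $2$ with $\cO\Gamma=\Gamma$;
\item[\rm(iv$_4$)] $V/\Lambda$ is an abelian variety, isogenous to $(\C/\Gamma)^n$;
\item[\rm(iv$_5$)] if $K\neq\Q$, then $V/\Lambda$ is isomorphic to a product of elliptic curves, each isogenous to $\C/\cO$ and with complex multiplication by an order in $K$. All the factors have complex multiplication by $\cO$ itself if and only if $\cO\Lambda=\Lambda$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
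Lemma~\ref{count} gives (i) and (ii). By irreducibility, $\Lambda$ spans $V$ over $\C$. So if $\rk\Lambda=n$, a basis of $\Lambda$ is a basis of $V$ in which $G\subset\GL_n(\Z)$. This proves (iii).

Let $\rk\Lambda=2n$. Apply Lemma~\ref{units} with $H=K$ and $r=n$. Here $U$ is a line, which we identify with $\C$, and $\tau(aI_n)$ is multiplication by $a$. This gives (iv$_1$)--(iv$_4$).

If $K\neq\Q$, then any $\theta\in K\setminus\Q$ is a nonreal scalar that lies in $\Q G$ and so preserves $\Q\Lambda$. Lemma~\ref{split} gives the product in (iv$_5$). For any such product, $\Lambda$ is the direct sum of the lattices of the factors. Hence the scalars in $\cO$ preserve $\Lambda$ exactly when they preserve each of these lattices.
\end{proof}

\begin{rem}
Row and column operations over $H$ reduce any element of $\M_r(H)$ to a sum of diagonal matrix units. So the rank on $V$ of any element of $\Q G$ is divisible by $m$. If $G$ contains a reflection $s$, then $1-s$ has rank $1$ and hence $m=1$. Thus Theorem~\ref{one} covers the reflection groups that motivated \cite{PZ}.
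\end{rem}

\begin{ex}\label{order}
The condition $\cO\Lambda=\Lambda$ in (iv$_5$) can fail. Let $G\subset\GL_3(\C)$ be generated by the permutation matrices and $g:=\diag(i,-i,1)$. It is irreducible, since $g$ has distinct eigenvalues and $G$ permutes its eigenlines transitively. It contains $\diag(i,1,-i)\diag(1,i,-i)$, of trace $2i-1$, so $K=\Q(i)$. Put
$$
\Lambda:=\{x\in\Z[i]^3\mid x_1\equiv x_2\equiv x_3 \bmod (1+i),\ \ x_1+x_2+x_3\in\Z+2i\Z\}.
$$
This lattice contains $2\Z[i]^3$, so it has rank $6$. For $x\in\Lambda$, applying $g$ leaves the coordinates unchanged modulo $1+i$ and changes their sum by $(1+i)(ix_1-x_2)\in2\Z[i]$. Hence $\Lambda$ is invariant, and $m=1$ by Lemma~\ref{count}. However, $(1,1,1)\in\Lambda$ and $(i,i,i)\notin\Lambda$. So $\C^3/\Lambda$ is not a product of elliptic curves with complex multiplication by $\Z[i]$.
\end{ex}

\section{\bf The case of Schur index greater than one}

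\begin{thm}\label{two}
Let $m\neq1$, and let $\Lambda$ be a nonzero invariant lattice. Then $m=2$, and:
\begin{enumerate}
\item[\rm(i)] $K=\Q$, and $V$ is orthogonal or symplectic, but not both.
\item[\rm(ii)] The dimension $n$ is even.
\item[\rm(iii)] $H$ is a quaternion $\Q$-algebra and $\Q G\simeq\M_{n/2}(H)$.
\item[\rm(iv)] The rank of $\Lambda$ is $2n$.
\item[\rm(v)] For every order $\cO\subset H$ there is a complex torus $T$ of dimension $2$ such that:
\begin{enumerate}
\item[\rm(v$_1$)] $V/\Lambda$ is isogenous to $T^{n/2}$;
\item[\rm(v$_2$)] the ring $\cO$ embeds in $\End(T)$;
\item[\rm(v$_3$)] for orthogonal $V$, the algebra $H$ is indefinite and both $T$ and $V/\Lambda$ are abelian varieties;
\item[\rm(v$_4$)] for symplectic $V$, the algebra $H$ is definite, and either neither of $T$ and $V/\Lambda$ is an abelian variety, or each is isomorphic to a product of pairwise isogenous elliptic curves with complex multiplication.
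\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{count} gives $m=2$, $K=\Q$, and (iv). Then (ii) and (iii) follow from \eqref{W}. The character is real, so $V\simeq V^*$. By Schur's lemma, the invariant $\C$-bilinear forms make up a line, whose nonzero elements are nondegenerate. Transposition acts on this line by a sign, which proves (i).

By dimension, the module $\Q\Lambda$ is a single copy of $H^r$, so $V=\Q\Lambda\otimes_\Q\R\simeq H_\R^r$. The invariant real subspaces of $V$ correspond to the $\M_r(H_\R)$-submodules of $H_\R^r$, that is, to the left ideals of $H_\R$. By Lemma~\ref{forms}(iii), $V$ is therefore orthogonal if and only if $H$ is indefinite.

Take $T:=U/\Gamma$ from Lemma~\ref{units}. It satisfies (v$_1$) and (v$_2$). By (v$_1$), $T$ is an abelian variety if and only if $V/\Lambda$ is. So Corollary~\ref{pol}(i) gives (v$_3$).

Finally, let $V$ be symplectic and let $V/\Lambda$ be an abelian variety. By Corollary~\ref{pol}(ii), a nonreal scalar preserves $\Q\Lambda$, and hence also $\Q\Gamma=\Q\Lambda\cap U$. Lemma~\ref{split}, applied to $\Lambda\subset V$ and to $\Gamma\subset U$, gives (v$_4$).
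\end{proof}

\begin{ex}\label{nonalg}
Both alternatives in (v$_4$) occur for every $G$ to which (v$_4$) applies, for instance for the quaternion group of order $8$ in $\GL_2(\Z[i])$. Theorem~\ref{exist}(d) provides the second alternative.

For the first, note that the $\R$-linear operators on $V\simeq\Ham^r$ commuting with $G$ form an algebra $D\simeq\Ham$. It contains the operator $J$ of multiplication by $i$. For nonzero $u\in D$, the lattice $u\Lambda$ is invariant. If $V/u\Lambda$ is an abelian variety, then a positive multiple of $u^{-1}Ju$ preserves $\Q\Lambda$, by Corollary~\ref{pol}(ii). Only countably many $\R$-linear operators preserve $\Q\Lambda$, whereas the conjugates $u^{-1}Ju$ fill the unit sphere of pure quaternions. Hence $V/u\Lambda$ is not an abelian variety for some $u$.
\end{ex}

\end{document}
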